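\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\bar u}
\newcommand{\bw}{\bar w}
\newcommand{\In}{\mathrm{In}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\off}{\mathsf{off}}

\title{Searching is Harder than Sorting:\\ On the Complexity of Equilibrium in Matching Markets with Frictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the search-and-matching model of Shimer and Smith, in which workers and firms meet at random, decide whether to match, and split the surplus. We consider two-sided markets with finitely many types. Without frictions, an equilibrium is found by linear programming, and if output is supermodular, by sorting the two sides. With frictions, a steady-state equilibrium still exists, but the known proofs rely on fixed-point theorems and give no efficient algorithm. Can an equilibrium be found efficiently, at least when output is supermodular? Can one tell whether it is unique?

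We settle both questions. For every fixed meeting, separation and discount rate, finding an approximate equilibrium is PPAD-complete and deciding uniqueness is coNP-hard. Both results hold even when output is strictly increasing and strictly supermodular and every equilibrium is positively assortative. For general output, PPAD-hardness holds already at inverse-polynomial precision, with at most four productive partners per type. As far as we know, these are the first results on the complexity of equilibrium in this model.
\end{abstract}

\section{Introduction}

We consider a market in which workers and firms of different types produce output in pairs. Partners are not assigned centrally. Unmatched agents meet at random, and each pair that meets must decide whether to match or to keep searching. Matches dissolve at a constant rate, which returns both partners to the pool of searchers.

The standard model of such a market is due to Shimer and Smith~\cite{SS00}. It adds search frictions to Becker's theory of assignment~\cite{Becker73}, and it is the basis of a large literature on labor and marriage markets; see the survey~\cite{CES17}. Its variants are solved numerically in empirical work~\cite{GJR17,HLM17}.

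The frictionless problem is computationally easy. Its equilibria are the primal and dual optima of the assignment linear program~\cite{SS71}. If types are ordered and output is supermodular, the equilibrium matching pairs the two sides in sorted order~\cite{Becker73}.

With frictions, an equilibrium is a fixed point. Acceptance decisions determine who is left in the pool, the pool determines the value of searching, and these values determine whom it pays to accept. Each of the three steps is easy on its own. For their composition we have existence theorems~\cite{SS00,LN15,LNT20}, but, to our knowledge, neither an efficient algorithm nor a hardness result. This leaves a basic question.

\medskip
\noindent\textbf{Question 1.} Can a search equilibrium be computed in polynomial time? Can it at least be done when output is supermodular and matching is assortative?
\medskip

A computed equilibrium is most informative when there is no other one. So we also ask:

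\medskip
\noindent\textbf{Question 2.} Can one decide in polynomial time whether a market has a unique equilibrium?
\medskip

We show that the first problem is PPAD-complete and that the second is coNP-hard. Supermodularity and assortativeness do not help with either.

\subsection{Model and Notation}

There is a finite set $I$ of worker types and a finite set $J$ of firm types, with $n=|I|+|J|$. Type $i$ has mass $\ell_i>0$, and the masses on each side sum to $1$. A match between $i$ and $j$ produces flow output $f_{ij}\ge0$, and unmatched agents produce nothing. We write $f_{ij}=f_{ji}$ or $f(i,j)$, and likewise for other quantities. In a formula for type $i$, the index $j$ runs over the opposite side.

The frictions are a meeting rate $\rho$, a separation rate $\delta$ and a discount rate $r$. Throughout, these are arbitrary fixed positive rationals. A \emph{profile} $\alpha\in[0,1]^{I\times J}$ gives the probability that a meeting of two types ends in a match. Let $\nu_i$ be the unmatched mass of type $i$, and let $w_i$ be its flow value while unmatched. The \emph{surplus} of a pair is
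\[ s_{ij}=f_{ij}-w_i-w_j, \]
and matched partners split it equally. The steady-state equations of~\cite{SS00} are
\[
\delta(\ell_i-\nu_i)=\rho\,\nu_i\sum_j\alpha_{ij}\nu_j,
\qquad
w_i=\frac{\rho}{2(r+\delta)}\sum_j\alpha_{ij}\nu_js_{ij}.
\]
Put $\kappa=\rho/\delta$ and $\beta=\delta/(2(r+\delta))\in(0,\tfrac12)$. In terms of $m_i=\kappa\ell_i$ and $u_i=\kappa\nu_i$, which we also call masses, the equations read
\begin{align}
m_i&=u_i\Big(1+\sum_j\alpha_{ij}u_j\Big),\label{eq:balance}\\
w_i&=\beta\sum_j\alpha_{ij}u_js_{ij}.\label{eq:value}
\end{align}
The $m_i$ sum to $\kappa$ on each side. Every profile determines $u$, $w$ and $s$ uniquely (Lemma~\ref{lem:unique}). For $\eta\ge0$, a profile is an \emph{$\eta$-equilibrium} if, for all pairs,
\[
s_{ij}>\eta\ \Rightarrow\ \alpha_{ij}=1,
\qquad\qquad
s_{ij}<-\eta\ \Rightarrow\ \alpha_{ij}=0 .
\]
An \emph{equilibrium} is a $0$-equilibrium. Scaling $f$ scales $w$ and $s$ by the same factor, so we may assume that outputs lie in $[0,1]$.

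\begin{problem}[\textbf{Search Equilibrium}]\label{prob}\ \\
\textbf{Given:} Rational masses $\ell_i$, rational outputs $f_{ij}\in[0,1]$, and a rational $\eta>0$, all in binary.\\
\textbf{Find:} An $\eta$-equilibrium.
\end{problem}

\begin{example}
Let $\rho=6$ and $\delta=r=1$, so that $\kappa=6$ and $\beta=\frac14$. There is one worker type $a$, and two firm types $b,c$ with $m_b=2$ and $m_c=4$. The outputs are $f_{ab}=\frac16$ and $f_{ac}=1$. In equilibrium $a$ accepts $c$. If $a$ rejects $b$, then $u_a=3$, $u_c=1$, $w_a=\frac18$ and $w_b=0$, so $s_{ab}>0$. If $a$ always accepts $b$, then $u_a=2$ and $u_c=\frac43$. Now $s_{ab}\ge0$ would give $w_a\ge\frac2{11}>f_{ab}$ and $w_b\ge0$, a contradiction. Hence $0<\alpha_{ab}<1$ in every equilibrium. Accepting $b$ leaves more firms of type $c$ vacant, and this makes $b$ less acceptable.
\end{example}

Suppose that both sides are linearly ordered. Output is \emph{strictly supermodular} if $f_{ij}+f_{i'j'}>f_{ij'}+f_{i'j}$ whenever $i<i'$ and $j<j'$. A profile is \emph{positively assortative} if, for all such indices, $\alpha_{ij'},\alpha_{i'j}>0$ implies $\alpha_{ij},\alpha_{i'j'}>0$. We call an instance \emph{assortative} if $f$ is positive, strictly increasing in each argument and strictly supermodular, and every $\eta$-equilibrium is positively assortative.

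\subsection{Technical Overview}

\subsubsection{Hardness of Finding an Equilibrium}

Our main result answers Question~1.

\begin{theorem}\label{thm:main}
Search Equilibrium is PPAD-complete. It remains PPAD-hard on assortative instances.
\end{theorem}

The instances in this theorem use exponentially small numbers. Without supermodularity, polynomial precision suffices. The next theorem therefore rules out a fully polynomial approximation scheme, unless PPAD is solvable in polynomial time.

\begin{theorem}\label{thm:sparse}
There is a constant $c$ such that Search Equilibrium is PPAD-hard when $\eta=n^{-c}$, all masses are at least $n^{-c}$, and every type has positive output with at most four types.
\end{theorem}

\paragraph{Sketch of the Reduction.}
A variable $x_v$ is the acceptance probability of a pair $(a_v,b_v)$ with nearly zero surplus, which we call a \emph{switch}. We want to wire switches into a circuit. The difficulty is that output belongs to a pair, so any link between two switches carries influence in both directions.

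We use the fact that the two directions have different strengths. Let a firm $c_t$ be accepted by workers $a_t$ and $a_v$, with a negligible surplus for $a_t$ and a large one for $a_v$.
\begin{itemize}
\item Raising $x_t$ removes workers $a_t$ from the pool. More firms $c_t$ stay vacant, so the value of $a_v$ rises and her switch becomes less attractive.
\item Raising $x_v$ removes workers $a_v$ from the pool. The value of $c_t$ falls, so the value of $a_t$ rises and her switch becomes less attractive.
\end{itemize}
The first effect passes through $c_t$ by equation~\eqref{eq:balance}, and the second by equation~\eqref{eq:value}. The second is therefore weaker by the factor $\beta<\frac12$.

We give every switch a height, and make masses shrink geometrically with height. This makes the feedback of a switch on itself negligible. What remains is a \emph{layered game}, in which a link of weight $g$ has strength $g$ upwards and $\beta g$ downwards.

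A circuit with cycles must also send signals downwards. We first pass each signal up a chain of inverters whose weights grow by the factor $\frac32$. Since $\frac32\beta<\frac34$, every node of the chain obeys the node below it. The top node is held firmly enough to drive heavy downward links without being disturbed by them. A chain that reverses a signal and amplifies it by $\frac32$ at each step appears in the PPAD-hardness proof for chore division of Chaudhury, Garg, McGlaughlin and Mehta~\cite{CGMM20}, which builds on the ratio amplification of Chen, Paparas and Yannakakis~\cite{CPY17}. Here the chain serves to give a direction to two-way links.

Finally, we can rescale the surpluses of any one type if we rescale its mass to compensate. When every switch has its own height, this freedom makes the output matrix supermodular and arranges the accepted pairs in an increasing band.

\subsubsection{Hardness of Determining Uniqueness}

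The simulation also turns strict Boolean solutions of the circuit into exact equilibria. This answers Question~2.

\begin{theorem}\label{thm:unique}
It is coNP-hard to decide whether a market has a unique equilibrium. It is NP-hard to decide whether a given pair of types matches with positive probability in some equilibrium. Both statements hold on assortative instances.
\end{theorem}

\paragraph{Scope.}
Our results concern the two-sided model with finitely many types, whereas~\cite{SS00} is written for a single population with a continuum of types. They are worst-case results, and the types that carry out the computation have small total mass. Shimer and Smith guarantee assortative matching through log-supermodularity conditions on the derivatives of $f$. Our instances are assortative by construction, and we do not claim that they meet those conditions. The complexity under those conditions, and the complexity for constant $\eta$, are not addressed here.

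\subsection{Further Related Work}

Shimer and Smith~\cite{SS00} prove existence for supermodular or submodular output, and show that the unmatched masses are a well-defined continuous function of the profile. Lauermann and N\"oldeke~\cite{LN15} give an existence proof for finitely many types, and Lauermann, N\"oldeke and Tr\"oger~\cite{LNT20} treat general meeting technologies. Atakan~\cite{Atakan06} replaces discounting by a constant search cost, and Burdett and Coles~\cite{BC97} and Smith~\cite{Smith06} study non-transferable utility.

The closest computational work that we know is that of Immorlica, Lucier, Manshadi and Wei~\cite{ILMW21}. In their model a platform chooses the rates at which types meet, and they show that its welfare maximization problem is NP-hard to approximate within some constant. In our problem there is no designer and any equilibrium is acceptable. Among frictionless matching markets, PPAD-hardness is known for the Hylland--Zeckhauser scheme~\cite{CCPY22} and for housing markets with income effects~\cite{LQT24}. Our reduction starts from the Pure-Circuit problem of Deligkas, Fearnley, Hollender and Melissourgos~\cite{DFHM22}, and passes through a variant of the threshold games of Papadimitriou and Peng~\cite{PP21}.

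\paragraph{Organization of the Paper.}
Section~\ref{sec:member} proves membership in PPAD. Section~\ref{sec:games} reduces circuits to layered games, and Section~\ref{sec:market} simulates layered games by markets. Section~\ref{sec:hard} proves Theorems~\ref{thm:main} and~\ref{thm:sparse}, and Section~\ref{sec:unique} proves Theorem~\ref{thm:unique}.

\section{Membership in PPAD}\label{sec:member}

We first check that a profile determines the other variables in a stable way. Uniqueness of $u$ is known~\cite{SS00,LNT20}, but we need a quantitative form. Norms are maximum norms unless stated otherwise.

\begin{lemma}\label{lem:unique}
Suppose that the masses $m_i$ sum to at most $\kappa$ on each side, and fix a profile $\alpha$.
\begin{enumerate}
\item Equation~\eqref{eq:balance} has a unique nonnegative solution $u$. It lies in the box $U=\prod_i[m_i/(1+\kappa),m_i]$. On $U$, the map $u_i\mapsto m_i/(1+\sum_j\alpha_{ij}u_j)$ is a contraction with factor $\kappa/(1+\kappa)$ in the coordinates $\log u$.
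\item Given $u$, equation~\eqref{eq:value} is a linear system in $w$ whose matrix has an inverse of norm at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_i=\sum_j\alpha_{ij}u_j$. A nonnegative solution has $u_i\le m_i$, hence $A_i\le\kappa$, so it lies in $U$. The map sends $U$ into itself. In logarithmic coordinates, row $i$ of its Jacobian has absolute sum $A_i/(1+A_i)\le\kappa/(1+\kappa)$. This proves part~1. In row $i$ of~\eqref{eq:value}, the diagonal entry is $1+\beta A_i$ and the other entries have absolute sum $\beta A_i$. This proves part~2.
\end{proof}

\begin{lemma}\label{lem:member}
Search Equilibrium is in PPAD.
\end{lemma}

\begin{proof}
We use the following result of Etessami and Yannakakis~\cite{EY10}. Let $\Phi$ be a self-map of a rational box that is computable in polynomial time and has an at most exponential Lipschitz constant. Then finding a rational point $z$ with $\|\Phi(z)-z\|\le\xi$, for $\xi$ given in binary, is in PPAD.

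Take $z=(\alpha,u,w)\in[0,1]^{I\times J}\times U\times[0,\kappa]^{n}$ and $s_{ij}=f_{ij}-w_i-w_j$. Write $s^+=\max(s,0)$ and define $\Phi$ by
\[
\alpha_{ij}\mapsto\min\{1,(\alpha_{ij}+s_{ij})^+\},\qquad
u_i\mapsto\frac{m_i}{1+\sum_j\alpha_{ij}u_j},\qquad
w_i\mapsto\beta\sum_ju_js_{ij}^+ .
\]
This map meets the hypotheses. Let $\|\Phi(z)-z\|\le\xi$. Set $\hat\alpha_{ij}=1$ if $s_{ij}>\xi$, set $\hat\alpha_{ij}=0$ if $s_{ij}<-\xi$, and keep $\alpha_{ij}$ otherwise. Then $|\hat\alpha_{ij}-\alpha_{ij}|\le\xi$ and $|\hat\alpha_{ij}s_{ij}-s_{ij}^+|\le\xi$. So $(u,w)$ satisfies~\eqref{eq:balance} and~\eqref{eq:value} for $\hat\alpha$ up to errors $O(\xi)$, with constants that depend only on $\kappa$.

Let $\hat u,\hat w,\hat s$ be the exact quantities for $\hat\alpha$, and let $m_*=\min_im_i$. Part~1 of Lemma~\ref{lem:unique} gives $\|\log u-\log\hat u\|=O(\xi/m_*)$, and hence $\|u-\hat u\|_1=O(\xi/m_*)$. Thus $w$ solves the linear system for $\hat w$ up to an error $O(\xi/m_*)$. Part~2 gives $\|s-\hat s\|=O(\xi/m_*)$. Take $\xi$ to be a small enough constant multiple of $\eta m_*$. Then $\hat s_{ij}>\eta$ implies $s_{ij}>\xi$, and $\hat s_{ij}<-\eta$ implies $s_{ij}<-\xi$. So $\hat\alpha$ is an $\eta$-equilibrium.
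\end{proof}

\section{From Threshold Circuits to Layered Games}\label{sec:games}

\subsection{Threshold Circuits}

A \emph{threshold circuit} is a directed graph without loops, with a threshold $\tau_p\in(0,3]$ at every node $p$. For a vector $y$ with entries in $[0,1]$, let $S_p(y)=\sum_{q\in\In(p)}y_q$ be the sum over the in-neighbors of $p$. We call $y$ a \emph{solution} if
\[
S_p(y)>\tau_p+\tfrac1{10}\ \Rightarrow\ y_p=0,
\qquad\qquad
S_p(y)<\tau_p-\tfrac1{10}\ \Rightarrow\ y_p=1 .
\]
A solution is \emph{strict} if one of the two premises holds at every node. An \emph{inverter} is a node with one in-neighbor and threshold $\frac12$.

An instance of Pure-Circuit is a set of nodes and a set of gates, such that each node is the output of exactly one gate and the three nodes of a gate are distinct. The task is to give each node a value in $\{0,1,\bot\}$ so that the following constraints hold.
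\begin{itemize}
\item A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if some input is $1$.
\item A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}

\begin{fact}[\cite{DFHM22}]
Pure-Circuit is PPAD-complete.
\end{fact}

The next lemma is a simple variant of the hardness of threshold games~\cite{PP21,DFHM22}.

\begin{lemma}\label{lem:circuit}
Finding a solution of a threshold circuit is PPAD-hard, even if all in-degrees and out-degrees are at most $2$.
\end{lemma}

\begin{proof}
Read every value in $(0,1)$ as $\bot$. The output of a NOR gate is a node with threshold $\frac12$ that reads the two inputs. For a PURIFY gate, feed the input to an inverter, and let the two outputs read this inverter with thresholds $\frac13$ and $\frac23$. Boolean inputs are then copied. The value of the inverter cannot be within $\frac1{10}$ of both thresholds, so some output is Boolean.

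To bound out-degrees, attach to each original node a binary tree of inverters whose leaves have even depth. Each gate that reads the node uses a leaf of its own. A leaf equals the node whenever the node is Boolean, which is all that the constraints need.
\end{proof}

\subsection{Layered Games}

A \emph{layered game} has a set $V$ of $N$ nodes, heights $h:V\to\{1,\dots,H\}$, thresholds $T_v>0$, and weights $g_{tv}\ge0$ that vanish unless $h(t)<h(v)$. The \emph{load} of $v$ is
\[
Y_v(x)=\sum_tg_{tv}x_t+\beta\sum_tg_{vt}x_t .
\]
Fix $\gamma=\beta/10$. A vector $x\in[0,1]^V$ is a \emph{solution} if
\[
Y_v(x)>T_v+\gamma\ \Rightarrow\ x_v=0,
\qquad\qquad
Y_v(x)<T_v-\gamma\ \Rightarrow\ x_v=1 .
\]
Again, it is \emph{strict} if one of the premises holds at every node.

Given a threshold circuit with maximum out-degree $\Delta\ge1$, let $L$ be the least even integer with $\frac34(\frac32)^L\ge20\Delta$. We define two games.

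\paragraph{The Sparse Game.}
For each circuit node $p$ there are nodes $(p,0),\dots,(p,L)$, and $(p,k)$ has height $k+1$.
\begin{itemize}
\item For $1\le k\le L$, the weight from $(p,k-1)$ to $(p,k)$ is $(\frac32)^k$, and $T_{(p,k)}=\frac78(\frac32)^k$.
\item For $q\in\In(p)$, the weight from $(p,0)$ to $(q,L)$ is $20$. Moreover $T_{(p,0)}=20\beta\tau_p$.
\end{itemize}
All other weights are zero.

\paragraph{The Dense Game.}
Number the nodes of the sparse game $1,\dots,N$ in order of nondecreasing height. Redefine $h(v)=v$, and add $\gamma/N$ to $g_{tv}$ for all $t<v$. The thresholds stay the same.

\medskip
For a Boolean vector $y$, define $x^y$ by $x^y_{(p,k)}=y_p$ for even $k$ and $x^y_{(p,k)}=1-y_p$ for odd $k$.

\begin{lemma}\label{lem:game}
The following hold in both games.
\begin{enumerate}
\item If $x$ is a solution, then $y_p=x_{(p,L)}$ defines a solution of the circuit. If this solution $y$ is strict, then $x=x^y$.
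\item If $y$ is a strict solution of the circuit, then $x^y$ is a strict solution of the game.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $x\in[0,1]^V$ and put $y_p=x_{(p,L)}$. Consider the sparse game first. For $k\ge1$, the load of $(p,k)$ is $(\frac32)^kx_{(p,k-1)}$ plus a term in $[0,\frac34(\frac32)^k]$. For $k<L$ this is because $\beta<\frac12$, and for $k=L$ it is by the choice of $L$. Since $\frac18(\frac32)^k\ge3\gamma$, at the node $(p,k)$ we have
\begin{equation}\label{eq:chain}
x_{(p,k-1)}=1\ \Rightarrow\ Y-T\ge3\gamma,
\qquad
x_{(p,k-1)}=0\ \Rightarrow\ Y-T\le-3\gamma .
\end{equation}
At the node $(p,0)$ we have $Y-T=20\beta(S_p(y)-\tau_p)+\frac32\beta x_{(p,1)}$. Therefore
\begin{equation}\label{eq:bottom}
S_p(y)>\tau_p+\tfrac1{10}\ \Rightarrow\ Y-T\ge3\gamma,
\qquad
S_p(y)<\tau_p-\tfrac1{10}\ \Rightarrow\ Y-T\le-3\gamma .
\end{equation}
Passing to the dense game changes each load by at most $\gamma$. So~\eqref{eq:chain} and~\eqref{eq:bottom} hold there with $2\gamma$ in place of $3\gamma$.

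Let $x$ be a solution. If $S_p(y)>\tau_p+\frac1{10}$, then $x_{(p,0)}=0$ by~\eqref{eq:bottom}. By~\eqref{eq:chain} the values along the chain alternate, and $y_p=0$ because $L$ is even. The other case is symmetric. This proves part~1. Part~2 follows by applying~\eqref{eq:chain} and~\eqref{eq:bottom} to $x^y$.
\end{proof}

\section{Simulating a Layered Game by a Market}\label{sec:market}

Fix one of the two games. Let $B$ be an integer that bounds $N$, $1/\gamma$, $\kappa$, $1/\kappa$, all thresholds, all weights, and the reciprocals of all positive weights. We can take $B$ polynomial in the size of the circuit. Put
\[
Q=B^{c_0},\qquad \eps=Q^{-2},\qquad K=1/\eps,\qquad k_v=K^{h(v)},\qquad \Lambda_v=K^{(2H+2)h(v)} .
\]
From now on, $O(z)$ denotes a quantity of absolute value at most $B^{c}z$, where $c$ is an absolute constant \emph{independent of $c_0$}. We choose the absolute constant $c_0$ last, so that each of the finitely many hidden factors $B^c$ below is much smaller than $\beta Q$. Factors of $Q$ are never hidden. We will use $Q\eps=1/Q\le1$ and $\Lambda_v\ge K^{2H}$.

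\subsection{Worker and Firm Types}

Let $R$ be the set of nodes $t$ with $g_{tv}>0$ for some $v$. There are a worker type $a_v$ and a firm type $b_v$ for each $v\in V$, and a firm type $c_t$ for each $t\in R$. The pairs $(a_v,b_v)$ are the \emph{switches}.

It is convenient to prescribe the unmatched masses and the surpluses at a baseline, and to derive the market from them. The baseline unmatched masses are
\[
\bu(a_v)=\eps/k_v,\qquad \bu(b_v)=\eps,\qquad \bu(c_t)=\eps/\Lambda_t .
\]
Let $\theta_t=Q\eps^2k_t\Lambda_t$. A table $\sigma$ of baseline surpluses is \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(A1)] $\sigma(a_v,b_v)=\beta\eps^3k_vT_v$.
\item[(A2)] For $t\ne v$, we have $|\sigma(a_v,b_t)|\ge\beta Q\eps^3k_v$ and $\sigma(a_v,b_t)\le B\eps^2k_v$.
\item[(A3)] $\sigma(a_t,c_t)=\theta_t$. For $v\ne t$, we have $\sigma(a_v,c_t)=g_{tv}k_vk_t\Lambda_t$ if $g_{tv}>0$, and $\sigma(a_v,c_t)\le-\theta_t$ otherwise.
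\end{itemize}
Let $F$ be the set of pairs, other than switches, on which $\sigma$ is positive. The \emph{core market} of $\sigma$ is defined by
\begin{equation}\label{eq:core}
m_i=\bu_i\Big(1+\sum_{j:\,ij\in F}\bu_j\Big),\qquad
\bw_i=\beta\sum_{j:\,ij\in F}\bu_j\sigma_{ij},\qquad
f_{ij}=\sigma_{ij}+\bw_i+\bw_j .
\end{equation}
The profile that accepts exactly $F$ thus induces $\bu$, $\bw$ and $\sigma$. We have $m_i\le2\bu_i$, so each side has total mass at most $4N\eps\le\kappa/2$. Equations~\eqref{eq:balance} and~\eqref{eq:value} make sense for such masses, and we supply the missing mass in Section~\ref{sec:pad}.

For $x\in[0,1]^V$, let $\alpha^x$ be the profile that equals $1$ on $F$, equals $x_v$ on the switch $(a_v,b_v)$, and is $0$ elsewhere.

\subsection{Equilibria of the Core Market}

\begin{lemma}\label{lem:sim}
Let $\sigma$ be admissible and $0\le\eta\le\eps^4$. Let $\alpha$ be an $\eta$-equilibrium of the core market, or any profile of the form $\alpha^x$. Then:
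\begin{enumerate}
\item On every pair that is not a switch, $s_{ij}$ has the sign of $\sigma_{ij}$ and $|s_{ij}|>\eps^4$. In particular, $\alpha=\alpha^x$ for some $x$.
\item For this $x$ and every $v$, we have $s(a_v,b_v)=\beta\eps^3k_v\big(T_v-Y_v(x)+O(\eps)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u_i=\bu_i(1+d_i)$ and $w_i=\bw_i+e_i$, so that $s_{ij}=\sigma_{ij}-e_i-e_j$. Let $A_i=\sum_j\alpha_{ij}u_j$ and $\bar A_i=\sum_{j:\,ij\in F}\bu_j$. Since $u_j\le m_j\le2\bu_j\le2\eps$, both are $O(\eps)$. By~\eqref{eq:balance} and~\eqref{eq:core},
\begin{equation}\label{eq:d}
d_i=\frac{\bar A_i-A_i}{1+A_i}=O(\eps).
\end{equation}
Let $\one_F$ and $\one_{\rm sw}$ indicate whether the pair $ij$ lies in $F$ or is a switch. By~\eqref{eq:value} and~\eqref{eq:core},
\[
e_i=\beta\sum_jD(i,j),\qquad\text{where}\quad D(i,j)=\alpha_{ij}u_js_{ij}-\one_F\,\bu_j\sigma_{ij}.
\]
Note that $D$ is not symmetric. We claim that
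\[
|\alpha_{ij}s_{ij}-\one_F\sigma_{ij}|\le\eps^4+|e_i|+|e_j|+\one_{\rm sw}\sigma_{ij}.
\]
For $\alpha^x$ this is immediate. For an $\eta$-equilibrium it follows from $|\alpha_{ij}s_{ij}-s_{ij}^+|\le\eta$, from $|s_{ij}^+-\sigma_{ij}^+|\le|e_i|+|e_j|$, and from $\sigma^+_{ij}=(\one_F+\one_{\rm sw})\sigma_{ij}$. With~\eqref{eq:d}, the claim gives
\begin{equation}\label{eq:D}
|D(i,j)|\le2\bu_j\big(\eps^4+|e_i|+|e_j|+\one_{\rm sw}\sigma_{ij}\big)+O(\eps)\,\one_F\,\bu_j\sigma_{ij}.
\end{equation}
On a pair in $F$ with $\alpha_{ij}=1$ we also have the exact formula
\begin{equation}\label{eq:Dexact}
D(i,j)=\bu_jd_j\sigma_{ij}-u_j(e_i+e_j).
\end{equation}

\paragraph{Step 1: The pairs $(a_v,c_t)$.}
Put $\omega(a_v)=\omega(b_v)=K^{2H}$ and $\omega(c_t)=k_t\Lambda_t$. For $i$ and $j$ on opposite sides, in either order, the definitions and (A1)--(A3) give
\[
\bu_j\omega_j\le\eps\omega_i,\qquad
\bu_j\sigma_{ij}^+=O(\eps)\,\omega_i,\qquad
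\one_{\rm sw}\bu_j\sigma_{ij}=O(\eps^4)\,\omega_i .
\]
Let $M=\max_i|e_i|/\omega_i$. Summing~\eqref{eq:D} over $j$ gives $M\le O(\eps^2)+O(\eps)M$. Hence $M=O(\eps^2)$, and in particular
\begin{equation}\label{eq:crude}
|e(a_v)|+|e(c_t)|=O(\eps^2)\,k_t\Lambda_t\qquad\text{for all }v,t .
\end{equation}
By (A3) we have $|\sigma(a_v,c_t)|\ge\theta_t=Q\eps^2k_t\Lambda_t$. So part~1 holds for these pairs. Thus $c_t$ matches with probability one with $a_t$ and with each $a_v$ such that $g_{tv}>0$, and it matches with no one else.

\paragraph{Step 2: The effect of the firms $c_t$ on the workers.}
If $g_{tv}>0$, then $k_t\le\eps k_v$. So~\eqref{eq:d} yields
\begin{equation}\label{eq:dc}
d(c_t)=-\frac{1}{1+A(c_t)}\sum_{v:\,(a_v,c_t)\in F}\frac{\eps}{k_v}\,d(a_v)
=-\frac{\eps}{k_t}\big(d(a_t)+O(\eps^2)\big).
\end{equation}
Next apply~\eqref{eq:Dexact} with $i=c_t$. The first term is $\eps g_{tv}d(a_v)k_t\Lambda_t$ when $g_{tv}>0$, and it is $O(\eps^3)k_t\Lambda_t$ when $v=t$. The second term is $O(\eps^3)k_t\Lambda_t$ by~\eqref{eq:crude}. Therefore
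\begin{equation}\label{eq:ec}
e(c_t)=k_t\Lambda_t\Big(\beta\eps\sum_vg_{tv}d(a_v)+O(\eps^3)\Big).
\end{equation}
Now apply~\eqref{eq:Dexact} with $i=a_v$ and $j=c_t$, using~\eqref{eq:dc} and~\eqref{eq:ec}. There are two cases.
\begin{itemize}
\item If $g_{tv}>0$, then
\[
\bu(c_t)d(c_t)\sigma(a_v,c_t)=-\eps^2k_vg_{tv}d(a_t)+O(\eps^4k_v),
\qquad
u(c_t)e(c_t)=O(\eps^3k_t)=O(\eps^4k_v).
\]
\item If $t=v$, then
\[
\bu(c_v)d(c_v)\sigma(a_v,c_v)=O(\eps^4),
\qquad
u(c_v)e(c_v)=\beta\eps^2k_v\sum_{t'}g_{vt'}d(a_{t'})+O(\eps^4k_v).
\]
\end{itemize}
In both cases the remaining term $u(c_t)e(a_v)$ is $O(\eps)|e(a_v)|$. Let $\mathbf d=(d(a_t))_{t\in V}$, and recall that $g_{vt}=0$ for all $t$ when $v\notin R$. Summing over $t$, we obtain
\begin{equation}\label{eq:relay}
\sum_{t\in R}D(a_v,c_t)=-\eps^2k_vY_v(\mathbf d)+O(\eps^4k_v)+O(\eps)|e(a_v)| .
\end{equation}

\paragraph{Step 3: The pairs $(a_v,b_t)$.}
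Let $\mu$ be the maximum of $|e(a_v)|/k_v$ and $|e(b_v)|$ over all $v$. By~\eqref{eq:D}, (A1) and (A2),
\[
D(a_v,b_t)=O(\eps^4+\eps\mu)\,k_v,
\qquad
D(b_t,a_v)=O(\eps^4+\eps\mu).
\]
Together with~\eqref{eq:relay}, this gives
\begin{equation}\label{eq:ea}
\frac{e(a_v)}{k_v}=-\beta\eps^2Y_v(\mathbf d)+O(\eps^4+\eps\mu),
\qquad
e(b_t)=O(\eps^4+\eps\mu).
\end{equation}
Since $Y_v(\mathbf d)=O(\eps)$, we get $\mu\le O(\eps^3)+O(\eps)\mu$, and so $\mu=O(\eps^3)$. Hence $s(a_v,b_t)$ differs from $\sigma(a_v,b_t)$ by $O(\eps^3k_v)$. By (A2), this completes the proof of part~1.

\paragraph{Step 4: The switches.}
We now know that $\alpha=\alpha^x$. By~\eqref{eq:d},
\[
d(a_v)=-\frac{x_vu(b_v)+\sum_{j:\,(a_v,j)\in F}\bu_jd_j}{1+A(a_v)}=-\eps x_v+O(\eps^2).
\]
Substituting into~\eqref{eq:ea} gives $e(a_v)=\beta\eps^3k_vY_v(x)+O(\eps^4k_v)$ and $e(b_v)=O(\eps^4)$. Part~2 follows from (A1).
\end{proof}

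\begin{corollary}\label{cor:sim}
Let $\sigma$ be admissible and $0\le\eta\le\eps^4$. Every $\eta$-equilibrium of the core market is $\alpha^x$ for a solution $x$ of the game. Conversely, if $x$ is a strict solution of the game, then $\alpha^x$ is an exact equilibrium.
\end{corollary}

\begin{proof}
The error $O(\eps)$ in part~2 of Lemma~\ref{lem:sim} is less than $\gamma/2$, and $\beta\eps^3k_v\gamma/2>\eps^4$. So $Y_v(x)>T_v+\gamma$ implies $s(a_v,b_v)<-\eps^4$, and $Y_v(x)<T_v-\gamma$ implies $s(a_v,b_v)>\eps^4$. Both claims follow from this and part~1.
\end{proof}

\subsection{Completing the Market}\label{sec:pad}

Add a worker type $z$ and a firm type $z'$ that bring the mass of each side up to $\kappa$. Then $m_z,m_{z'}\ge\kappa/2$. Choose any nonnegative outputs between the new types and the core types. Let $f_*\ge1$ bound these outputs and those of the core, which we assume to be nonnegative. Set $f_{zz'}=\Xi f_*$, where $\Xi\ge3$ is a large constant that depends only on $\kappa$ and $\beta$.

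\begin{lemma}\label{lem:pad}
For $0\le\eta\le\eps^4$, the $\eta$-equilibria of the completed market are exactly the $\eta$-equilibria of the core, extended by $\alpha_{zz'}=1$ and by $0$ on all other new pairs.
\end{lemma}

\begin{proof}
Let $\alpha$ be an $\eta$-equilibrium of the completed market, or such an extension. In both cases $\alpha_{ij}s_{ij}\ge-\eta$ for all pairs. For an extension this uses $s_{zz'}=f_{zz'}/(1+\beta u_z+\beta u_{z'})>0$. Hence all values are at least $-\beta\kappa\eta\ge-1$, and all surpluses other than $s_{zz'}$ are at most $f_*+2$. By~\eqref{eq:value},
\[
-1\le w_z-\beta u_{z'}\alpha_{zz'}s_{zz'}\le\kappa(f_*+2),
\]
and symmetrically for $z'$. It follows that
\[
\Xi f_*=s_{zz'}+w_z+w_{z'}\le(1+\kappa)s_{zz'}^++2\kappa(f_*+2).
\]
For large $\Xi$, the ratio $s_{zz'}/f_*$ therefore exceeds any given constant, and $\alpha_{zz'}=1$. Since $u_z,u_{z'}\ge\kappa/(2+2\kappa)$, we get $w_z,w_{z'}\ge f_*+3$. Every other new pair then has surplus at most $-2$. So such pairs are rejected in an $\eta$-equilibrium, and rejecting them is optimal in an extension. Once they are rejected, the equations for the core types are those of the core market.
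\end{proof}

To obtain an instance of Problem~\ref{prob}, we take $\eta=\eps^4$ and divide all outputs and $\eta$ by $f_{zz'}$.

\section{Hardness of Finding an Equilibrium}\label{sec:hard}

It remains to choose admissible tables with the properties claimed in the theorems. We will use one bound in both constructions. If $t\in R$, then $g_{tv}\ge1/B$ for some $v$, so (A3) gives
\begin{equation}\label{eq:wc}
\bw(c_t)\ge\beta\eps k_t\Lambda_t/B=(\beta Q/B)\,\theta_t\ge4\theta_t .
\end{equation}

\subsection{Sparse Markets}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Take a circuit from Lemma~\ref{lem:circuit} and its sparse game. Define $\sigma$ by (A1) and (A3) on the switches, on the pairs $(a_t,c_t)$, and on the pairs $(a_v,c_t)$ with $g_{tv}>0$. Let these be the only positive entries. They determine $F$ and $\bw$. On every other pair put $\sigma_{ij}=-\bw_i-\bw_j$, so that $f_{ij}=0$.

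Property (A3) holds by~\eqref{eq:wc}. For (A2), it suffices to show that $\bw(a_v)\ge\beta Q\eps^3k_v$. If $v\in R$, this is the contribution of $c_v$. Otherwise $v$ is the top of a chain, so $g_{tv}>0$ for some $t$, and $c_t$ contributes at least $\beta\eps k_v/B$. Thus $\sigma$ is admissible.

Complete the market with zero output between new types and core types. Every node of the game has at most three links, and a node with three links to lower nodes is not in $R$. So every type has positive output with at most four types. As $\Delta\le2$, the height $H=L+1$ is a constant. All masses and the rescaled tolerance are therefore at least $n^{-c}$ for some constant $c$. By Lemma~\ref{lem:pad}, Corollary~\ref{cor:sim} and Lemma~\ref{lem:game}, any $n^{-c}$-equilibrium yields a solution of the circuit.
\end{proof}

\subsection{Assortative Markets}

We now use the dense game. Here $H=N$, $k_v=K^v$, $R=\{1,\dots,N-1\}$, and $g_{tv}\ge1/B$ for all $t<v$. Order the types as
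\[
a_1<\dots<a_N<z,
\qquad\qquad
b_1<\dots<b_N<c_1<\dots<c_{N-1}<z' .
\]
Write $c_0=b_N$ for the firm that precedes $c_1$, and put $\Lambda_0=k_0=1$. Define
\begin{align}
\sigma(a_v,b_t)&=\eps^2k_v(t-v)+\beta\eps^3k_vT_v,\label{eq:sb}\\[2pt]
\sigma(a_v,c_t)&=\begin{cases}
g_{tv}k_vk_t\Lambda_t&\text{if }v>t,\\
\theta_t&\text{if }v=t,\\
\sigma(a_v,c_{t-1})+\eps^2k_v-2\theta_t&\text{if }v<t .
\end{cases}\label{eq:sc}
\end{align}
Complete the market by $f(z,j)=f(a_N,j)+\pi(j)$, where $\pi(j)$ is the position of the core firm $j$ in the order, and by $f(a_v,z')=f(a_v,c_{N-1})+v$. All numbers have polynomially many bits.

\begin{lemma}\label{lem:assort}
The table $\sigma$ is admissible, and the resulting instance is assortative.
\end{lemma}

\begin{proof}
\textbf{Admissibility.} Properties (A1) and (A2) are clear from~\eqref{eq:sb}. Let $E_t=BK^{2N}\Lambda_t$. Since $\Lambda_t=K^{2N+2}\Lambda_{t-1}$,
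\begin{equation}\label{eq:gap}
\theta_t=Qk_tK^{2N}\Lambda_{t-1}>2E_{t-1}.
\end{equation}
We claim that all entries in the column of $c_t$ are at most $E_t$ in absolute value. This is clear for $t=0$. If it holds for $t-1$, then~\eqref{eq:sc} and~\eqref{eq:gap} give
\begin{equation}\label{eq:neg}
-3\theta_t\le\sigma(a_v,c_t)\le-\theta_t\qquad\text{for }v<t,
\end{equation}
and the claim for $t$ follows. This also proves (A3).

\medskip\noindent\textbf{Supermodularity.} On the core, $f$ and $\sigma$ differ by row and column terms. It suffices to show, for each $v\ge2$, that the increment
\[
\iota_v(j)=\sigma(a_v,j)-\sigma(a_{v-1},j)
\]
strictly increases from each firm $j$ to the next one. If the next firm is some $b_t$, or is $c_t$ with $t>v$, then $\iota_v$ increases by $\eps^2(k_v-k_{v-1})>0$.

Suppose that the next firm is $c_t$ with $t\le v$. If $t=v$, then $\iota_v(c_t)\ge2\theta_t$ by~\eqref{eq:neg}. If $t<v$, then
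\[
\iota_v(c_t)\ge(k_v/B-Bk_{v-1})\,k_t\Lambda_t\ge\theta_t .
\]
In both cases $\iota_v(c_t)>2E_{t-1}\ge\iota_v(c_{t-1})$, by~\eqref{eq:gap}.

The row of $z$ and the column of $z'$ add strictly increasing increments. At the corner we need $f_{zz'}+f(a_N,c_{N-1})>f(z,c_{N-1})+f(a_N,z')$, which follows from $f_{zz'}\ge3f_*$ and the positivity of $f$ shown next.

\medskip\noindent\textbf{Positivity and monotonicity.} We have $f(a_1,b_1)\ge\sigma(a_1,b_1)>0$. By supermodularity, it suffices to show that the first row and the first column of the core are strictly increasing.

Up to a constant, the first row is $\sigma(a_1,j)+\bw_j$. Along $b_1,\dots,b_N$ the first term strictly increases, and $\bw(b_t)=\beta\sum_{v<t}\bu(a_v)\sigma(a_v,b_t)$ does not decrease. At $c_t$ with $t\ge1$, the sum is at least $\theta_t$ by~\eqref{eq:wc} and~\eqref{eq:neg}. At $c_{t-1}$ it is at most $2E_{t-1}<\theta_t$, because the baseline worker masses sum to less than $1$.

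Up to a constant, the first column is $\sigma(a_v,b_1)+\bw(a_v)$. We have $\sigma(a_v,b_1)=O(\eps^2k_v)$ and $\bw(a_v)=O(\eps k_vk_{v-1})$. For $v\ge2$, the firm $c_{v-1}$ contributes at least $\beta\eps k_vk_{v-1}/B$ to $\bw(a_v)$. So the entry at $v$ is at least $\beta\eps k_vk_{v-1}/(2B)$, while the entry at $v-1$ is $O(\eps k_{v-1}k_{v-2})$. The former is larger, since $k_v=K^2k_{v-2}$.

Hence $f$ is positive and strictly increasing on the core. The new row and column preserve this.

\medskip\noindent\textbf{Sorting.} By Corollary~\ref{cor:sim} and Lemma~\ref{lem:pad}, every $\eta$-equilibrium has the following form. The worker $a_v$ matches with the firms in positions $v+1,\dots,\min\{N+v,2N-1\}$, possibly with the firm in position $v$, and with no others. The worker $z$ matches only with $z'$. These sets are nonempty intervals, and both endpoints are nondecreasing in the worker. So the profile is positively assortative.
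\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership is Lemma~\ref{lem:member}. For hardness, take a circuit from Lemma~\ref{lem:circuit}, form its dense game, and build the market above. This takes polynomial time, and the instance is assortative by Lemma~\ref{lem:assort}. By Lemma~\ref{lem:pad} and Corollary~\ref{cor:sim}, the switch probabilities of any $\eta$-equilibrium solve the game. By Lemma~\ref{lem:game}, they give a solution of the circuit.
\end{proof}

\section{Complexity of Determining Uniqueness}\label{sec:unique}

We reduce from 3-SAT, with at least one clause and three distinct literals in each clause. Given a formula, we build a threshold circuit with the following nodes.
\begin{itemize}
\item For each literal $\lambda$, a node $\lambda$ with in-neighbors $\neg\lambda$ and $\off$, and threshold $\frac12$. In addition, a node $\lambda'$ with in-neighbor $\lambda$ and threshold $\frac34$.
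\item For each clause $C=\lambda_1\vee\lambda_2\vee\lambda_3$, a node $C$ with in-neighbors $\lambda_1',\lambda_2',\lambda_3'$ and threshold $\frac52$. In addition, an inverter $C'$ that reads $C$.
\item A node $\on$ with threshold $\frac12$ that reads all the nodes $C'$, and an inverter $\off$ that reads $\on$.
\end{itemize}

\begin{lemma}\label{lem:sat}
The circuit has exactly one solution $y^0$ with $y^0_\on=0$, and this solution is strict. If the formula is satisfiable, there is a strict solution with $y_\on=1$. If it is unsatisfiable, $y^0$ is the only solution.
\end{lemma}

\begin{proof}
The value $y_\on=0$ forces, in turn, $y_\off=1$, all $y_\lambda=0$, all $y_{\lambda'}=1$, all $y_C=0$ and all $y_{C'}=1$. These values form a strict solution.

Given a satisfying assignment, let $y_\lambda$ be the truth value of $\lambda$ and let $y_{\lambda'}=1-y_\lambda$. Put $y_C=y_\on=1$ and $y_{C'}=y_\off=0$. This is also a strict solution.

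Finally, let $y$ be a solution with $y_\on>0$. Then every $y_{C'}$ is at most $0.6$, so every $y_C$ is at least $0.4$. The three inputs of $C$ thus sum to at most $2.6$, and $C$ has a literal $\lambda$ with $y_{\lambda'}<1$. This requires $y_\lambda\ge0.65$, which forces $y_{\neg\lambda}=0$. So the literals with $y_\lambda\ge0.65$ are consistent, and they satisfy every clause.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Form the dense game of this circuit and the assortative market of Section~\ref{sec:hard}. Neither construction needs bounded degrees. By Lemma~\ref{lem:game}, Corollary~\ref{cor:sim} and Lemma~\ref{lem:pad}, each strict solution $y$ of the circuit gives an exact equilibrium with switch probabilities $x^y$. In this equilibrium, the switch of the node $(\on,L)$ matches with probability $y_\on$.

If the formula is satisfiable, Lemma~\ref{lem:sat} gives two equilibria, and this switch matches in one of them. If it is unsatisfiable, every equilibrium comes from a solution $x$ of the game that induces the strict solution $y^0$. Then $x=x^{y^0}$ by Lemma~\ref{lem:game}. So the equilibrium is unique, and the switch does not match in it.
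\end{proof}

\end{document}
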